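\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\nc}{nc}

\begin{document}

\title{The Beurling Degree and the Spectral Multiplicity of Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A45, 47A16; Secondary 47A15, 30J05}
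\keywords{Beurling degree, spectral multiplicity, model operator, characteristic function, unitary asymptote}

\begin{abstract}
Curto, Hwang and Lee showed that the spectral multiplicity of the backward shift on a model space $\cH(\Delta)$ equals the Beurling degree of the inner function $\Delta$, provided $\Delta$ has a finite-dimensional domain. We prove this for every inner function. We also remove both hypotheses from their reduction to two-sided inner functions, and we answer two of their problems.

These results follow from a theorem on arbitrary completely non-unitary contractions. Let $\nu$ be the larger of the multiplicities of the $C_{\cdot0}$ part and of the unitary asymptote. Then the multiplicity of the contraction is $\nu$ or $\nu+1$. It is $\nu$ unless an explicit subset of the circle has positive measure, and in that case we give a necessary and sufficient condition. An example shows that the last case cannot be decided from the inner factor and the pointwise structure of the characteristic function.
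\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $E'$ be separable complex Hilbert spaces. By the Beurling-Lax-Halmos Theorem, each invariant subspace of the backward shift $S_E^*$ on $H^2_E$ has the form
$\cH(\Delta)=H^2_E\ominus\Delta H^2_{E'}$,
where $\Delta$ is an inner function with values in $\cB(E',E)$. The least number of vectors that generate $\cH(\Delta)$ is the spectral multiplicity $\mu_T$ of the model operator $T:=S_E^*|_{\cH(\Delta)}$. As in \cite{CHL}, an operator on the zero space is given multiplicity $1$.

Write $\widetilde\Delta(z):=\Delta(\bar z)^*$, let $(\cdot)^i$ denote the inner factor, and put
$$
\Delta_s:=\widetilde{(\widetilde\Delta)^i},\qquad T_s:=S^*|_{\cH(\Delta_s)}.
$$
R.E. Curto, I.S. Hwang and W.Y. Lee \cite{CHL} introduced the Beurling degree $\deg_B(\Delta)$, whose definition we recall in Section 5. They proved the following in their Theorems 6.6, 7.14 and 7.24.
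\begin{itemize}
\item[(I)] If $\dim E'<\infty$, then $\mu_T=\deg_B(\Delta)$.
\item[(II)] If $\Delta$ has a meromorphic pseudo-continuation of bounded type and $\widetilde\Delta$ is outer, then $\mu_T=1$.
\item[(III)] If $\Delta$ has such a pseudo-continuation and $\dim E'<\infty$, then $\mu_T=\mu_{T_s}$.
\end{itemize}
Their proof of (I) uses the uniqueness of a canonical decomposition, and they show that this uniqueness can fail when $\dim E'=\infty$.

\begin{q}\label{q1}
Do (I)--(III) hold with no assumption on $\dim E'$ and no pseudo-continuation?
\end{q}

Our first objective is to show that they do. For $\Theta\in H^\infty(\cB(E,E'))$, let $d(\Theta)$ be the least $p\ge0$ for which $\Theta$ is left coprime with some $H^2$-function having $p$ columns. If there is no such $p$, put $d(\Theta):=\infty$. We prove that for \emph{every} inner function $\Delta$,
\begin{equation}\label{A}
\mu_T=\deg_B(\Delta)=\mu_{T_s}=\max\{1,d(\widetilde\Delta)\}
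\end{equation}
(see Theorem \ref{inner}).

These model operators are the contractions whose powers tend strongly to zero. A general completely non-unitary contraction is modelled by an operator $T_\Theta$, where $\Theta$ is any contractive analytic function. The case above is $\Theta=\widetilde\Delta$.

\begin{q}\label{q2}
What replaces \eqref{A} for an arbitrary contractive $\Theta$?
\end{q}

Our second objective is to answer this question. Put
$$
r(\Theta):=\operatorname*{ess\,sup}_{z\in\T}\rank\bigl(I-\Theta(z)\Theta(z)^*\bigr),
\qquad \nu:=\max\{1,d(\Theta),r(\Theta)\}.
$$
The number $d(\Theta)$ is the multiplicity of the $C_{\cdot0}$ part of $T_\Theta$, and $r(\Theta)$ is the multiplicity of its unitary asymptote (cf. \cite{SFBK}; these two numbers may be $0$). For $1\le p<\infty$, put
$$
\Sigma_p:=\bigl\{z\in\T:\ \Theta(z)\text{ is a partial isometry},\ \ker\Theta(z)\ne\{0\},\ \dim\ker\Theta(z)^*=p\bigr\}.
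$$
We prove that
\begin{equation}\label{B}
\nu\le\mu_{T_\Theta}\le\nu+1,\qquad\text{and}\qquad \mu_{T_\Theta}=\nu\ \text{ if $\Sigma_\nu$ is a null set}.
\end{equation}
If $\Sigma_\nu$ has positive measure, we obtain a necessary and sufficient condition for $\mu_{T_\Theta}=\nu$ (see Theorem \ref{main}). That condition is not a closed formula. Example \ref{example} shows that no formula in terms of $d(\Theta)$ and the ranks of boundary values can exist.

Our third objective is to compute the multiplicity from minors when $\dim E'<\infty$ (see Theorem \ref{minors}). This gives the description of $\deg_B(\Delta)$ requested in \cite[\S9.1]{CHL}. It also shows that the example with $\mu_T=\dim E'+1$ requested in \cite[\S9.3]{CHL} does not exist, apart from the trivial case $E'=\{0\}$.

Besides \cite{CHL}, the closest earlier work concerns finite defect indices and direct sums. For square inner matrices the multiplicity comes from the diagonalization theorem of Nordgren and Moore \cite{No,MN}. Sz.-Nagy \cite{SN} extended diagonalization to inner functions with a finite-dimensional domain, which offers another route to Corollary \ref{problems}. Vasyunin and Karaev \cite{VK} computed the multiplicity of a direct sum of a unitary operator, a $C_0$-contraction, and forward and backward shifts. The extra generator in \eqref{B} already appears in their formula. Vasyunin \cite{Va} then found a formula for all contractions with finite defect indices, and we claim no novelty in that case. The point of \eqref{A} and \eqref{B} is that both defect indices may be infinite, and no scalar multiple, pseudo-continuation or direct sum structure is assumed.

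Our method is a category argument. Lemma \ref{absorb} adapts the mechanism of the Supercyclicity Criterion (see \cite{BM}). That criterion already yields (II) without the pseudo-continuation, and cyclicity results of this kind go back to Sz.-Nagy and Foia\c s \cite{SF}. Lemmas \ref{localize} and \ref{transfer} are the further steps needed for the exact value in general.

Section 2 fixes notation. Section 3 determines which functions can be lifted to generating sets. Sections 4 and 5 answer Questions \ref{q2} and \ref{q1}, respectively. Section 6 treats minors, and Section 7 lists two problems.

\section{Preliminaries}

Let $m$ be normalized Lebesgue measure on $\T$. Let $P_+$ and $P_-$ be the projections of $L^2$ onto $H^2$ and $L^2\ominus H^2$, and let $\cP_p$ be the space of $\C^p$-valued analytic polynomials. We write $|\cdot|$ for pointwise norms, using the Hilbert-Schmidt norm for operators defined on $\C^p$, and $\|\cdot\|$ for $L^2$-norms. For a vector $x$ and $b\in\C^p$, the symbol $xb^*$ denotes the operator $c\mapsto\langle c,b\rangle x$.

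Throughout, $\Theta\in H^\infty(\cB(E,E'))$ and $\|\Theta\|_\infty\le1$. A function $A\in H^2_{\cB(\C^p,E')}$ is left coprime with $\Theta$ if their only common left inner divisors are unitary constants. By the Beurling-Lax-Halmos Theorem, this means that $\Theta H^2_E+A\cP_p$ is dense in $H^2_{E'}$. In particular $d(\Theta)=d(\Theta^i)$.

Put $\Gamma:=(I-\Theta^*\Theta)^{1/2}$ and $\Gamma_*:=(I-\Theta\Theta^*)^{1/2}$ on $\T$, so that $\Theta\Gamma=\Gamma_*\Theta$. Up to a null set, $\Sigma_p$ is the set where
\begin{equation}\label{sigma}
\Theta\Gamma=0,\qquad\Gamma\ne0,\qquad\rank\Gamma_*=p .
\end{equation}
Define
$$
\cR:=\cl\Gamma L^2_E=\{g\in L^2_E:\ g(z)\in\cl\ran\Gamma(z)\text{ a.e.}\},\qquad \cK:=H^2_{E'}\oplus\cR .
$$
The map $Vu:=\Theta u\oplus\Gamma u$ is an isometry from $L^2_E$ into $L^2_{E'}\oplus\cR$. Let $P$ be the projection of $\cK$ onto $\cH_\Theta:=\cK\ominus VH^2_E$, and put
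$$
T_\Theta x:=P(zx)\qquad(x\in\cH_\Theta).
$$
Since $VH^2_E$ is shift-invariant, $P(\varphi Pk)=P(\varphi k)$ for $\varphi\in H^\infty$ and $k\in\cK$. Every completely non-unitary contraction on a separable space is unitarily equivalent to $T_\Theta$, with $\Theta$ its characteristic function \cite[Theorem VI.2.3]{SFBK}.

We also use the contractions
$$
X(f\oplus g):=\Gamma_*f-\Theta g\quad(f\oplus g\in L^2_{E'}\oplus\cR),\qquad
Y\beta:=P(0\oplus\beta)\quad(\beta\in\cR).
$$
The identity $\Theta\Gamma=\Gamma_*\Theta$ gives $XV=0$, so $XP=X$ on $\cK$. It also gives
\begin{equation}\label{julia}
\|k\|^2=\|V^*k\|^2+\|Xk\|^2\qquad(k\in L^2_{E'}\oplus\cR).
\end{equation}

\begin{lem}\label{limit}
For $k\in\cK$ we have
\begin{equation}\label{norm}
\|Pk\|^2=\|Xk\|^2+\|P_-V^*k\|^2 .
\end{equation}
If $k\in L^2_{E'}\oplus\cR$ satisfies $z^Nk\in\cK$ for some $N$, and $\psi$ is a polynomial with $\psi(0)=0$, then
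$$
\limsup_{n\to\infty}\|P(\psi(z^n)k)\|\le\|\psi\|_\infty\|Xk\| .
$$
\end{lem}

\begin{proof}
The projection onto $VH^2_E$ is $VP_+V^*$, so \eqref{norm} follows from \eqref{julia}. Apply \eqref{norm} to $\psi(z^n)k$, which lies in $\cK$ for $n\ge N$. The operators $X$ and $V^*$ commute with scalar multiplications, and $P_-(z^{jn}V^*k)\to0$ for each $j\ge1$. This gives the inequality.
\end{proof}

\section{Generating sets of model operators}

Fix $1\le p<\infty$ and $A\in H^2_{\cB(\C^p,E')}$. Let $\cR^p$ be the Hilbert space of $\cB(\C^p,E)$-valued functions whose columns lie in $\cR$. For $G\in\cR^p$, put
$$
F_G:=\begin{bmatrix}A\\ G\end{bmatrix},\qquad
\cL_G:=\cl\{PF_Gh:\ h\in\cP_p\}.
$$
Thus $\cL_G$ is the $T_\Theta$-invariant subspace generated by the $p$ columns of $PF_G$. Every $p$-tuple in $\cH_\Theta$ arises in this way from some $A$ and $G$. Put also
$$
W_G:=\Gamma_*A-\Theta G,\qquad s_G(z):=\min_{|v|=1}|W_G(z)v|,
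$$
$$
w_A(z):=\chi_{\Sigma_p}(z)\min_{|v|=1}|\Gamma_*(z)A(z)v| .
$$
Then $X(F_Gh)=W_Gh$, and $s_G,w_A\in L^2$. By \eqref{sigma}, $\Theta G=0$ on $\Sigma_p$, so $s_G=w_A$ there.

\subsection{Two approximation lemmas}

The first lemma absorbs a vector $Y\beta$ into a small change of $G$, provided $\beta$ is concentrated where $W_G$ is nearly singular.

\begin{lem}\label{absorb}
Let $G\in\cR^p$, $h_0\in\cP_p$, $\beta\in\cR$ and $\eps>0$ satisfy $\int|\beta|s_G\,dm<\eps^2$. Then there are $G'\in\cR^p$ and $h\in\cP_p$ such that
$$
\|G'-G\|<2\eps,\qquad \|PF_{G'}h-(PF_Gh_0+Y\beta)\|<3\eps .
$$
\end{lem}

\begin{proof}
Choose $\delta>0$ with $\int|\beta|(s_G+\delta)\,dm<\eps^2$, and put $\rho:=(|\beta|/(s_G+\delta))^{1/2}$. Let $v(z)$ be the first vector, in a fixed dense sequence of unit vectors of $\C^p$, for which $|W_G(z)v(z)|\le s_G(z)+\delta$. Define $u:=2\rho v$ where $|h_0|<\rho$, and $u:=0$ elsewhere. Then
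$$
\bigl||u|-|h_0|\bigr|\ge\rho\ \text{ a.e.},\qquad
\|W_Gu\|^2\le4\int|\beta|(s_G+\delta)\,dm<4\eps^2 .
$$

Approximate the bounded functions $\chi_{\{\rho\le j\}}u$ by trigonometric polynomials in $L^2((1+|W_G|^2)dm)$. This gives trigonometric polynomials $q_j$ with $q_j\to u$ in measure and $\|W_Gq_j\|<2\eps$. Note that $\beta=0$ where $\rho=0$. Hence we can fix $q=q_j$ so that
$$
\sigma:=\{\rho>0,\ |q-u|\le\rho/2\}\qquad\text{satisfies}\qquad\|\chi_{\T\setminus\sigma}\beta\|<\eps .
$$
By Lemma \ref{limit} with $\psi(z)=z$, there is $n$ such that $z^nq\in\cP_p$ and $\|PF_Gz^nq\|<2\eps$.

Put $h:=h_0+z^nq$. On $\sigma$ we have $|h|\ge\bigl||q|-|h_0|\bigr|\ge\rho/2$. Define
$$
G':=G+\chi_\sigma\frac{\beta h^*}{|h|^2}.
$$
Then
$$
\|G'-G\|^2\le4\int_\sigma\frac{|\beta|^2}{\rho^2}\,dm\le4\int|\beta|(s_G+\delta)\,dm<4\eps^2 .
$$
Finally $PF_{G'}h=PF_Gh_0+PF_Gz^nq+Y(\chi_\sigma\beta)$, which gives the second estimate.
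\end{proof}

The second lemma handles the points outside $\Sigma_p$ where $W_G$ is injective. We move that part of $\beta$ onto a set of small measure, and make $W_G$ singular on that set.

\begin{lem}\label{localize}
Suppose $r(\Theta)\le p$. Let $G\in\cR^p$, $h_0\in\cP_p$, $\beta\in\cR$ and $\eps>0$. Then there are $G_1\in\cR^p$, $h_1\in\cP_p$ and $\beta_1\in\cR$ such that
$$
\|G_1-G\|<\eps,\qquad \|(PF_{G_1}h_1+Y\beta_1)-(PF_Gh_0+Y\beta)\|<3\eps,
$$
$$
\int|\beta_1|s_{G_1}\,dm=\int|\beta|w_A\,dm .
$$
\end{lem}

\begin{proof}
Let $\Omega:=\{z\notin\Sigma_p:\ s_G(z)>0,\ \Gamma(z)\neq0\}$. Outside $\Omega\cup\Sigma_p$, either $s_G$ or $\beta$ vanishes. Therefore
\begin{equation}\label{off}
\int_{\T\setminus\Omega}|\beta|s_G\,dm=\int|\beta|w_A\,dm .
\end{equation}

For almost every $z$, the space $\ran\Gamma_*(z)$ has dimension at most $p$. It contains $\Theta(z)\cl\ran\Gamma(z)$, and hence it contains $\ran W_G(z)$. On $\Omega$ the operator $W_G(z)$ is injective. So it is a bijection of $\C^p$ onto $\ran\Gamma_*(z)$, with the measurable inverse $W^+:=(W_G^*W_G)^{-1}W_G^*$. In particular $\rank\Gamma_*=p$ on $\Omega$, and \eqref{sigma} shows that $\Theta\Gamma\ne0$ there.

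Fix an orthonormal basis $(e_j)$ of $E$. For $z\in\Omega$, let $\gamma(z):=\Gamma(z)e_j$, where $j$ is the first index with $\Theta(z)\Gamma(z)e_j\ne0$. On $\Omega$ define
$$
b:=W^+\Theta\gamma\neq0,\qquad C:=\frac{\gamma b^*}{|b|^2},\qquad v:=-W^+\Theta\beta .
$$
Then
\begin{equation}\label{two}
(W_G-\Theta C)b=0,\qquad W_Gv+\Theta\beta=0\qquad\text{on }\Omega .
\end{equation}

We now make three choices, in this order.
\begin{itemize}
\item[(1)] Choose $M$ such that $\sigma:=\{z\in\Omega:\ |C|\le M,\ |v|\le M\}$ satisfies $\|\chi_{\Omega\setminus\sigma}\beta\|<\eps$.
\item[(2)] Choose a nonempty open arc $I$ with $M^2m(I)<\eps^2$. By Runge's theorem, $1/z$ is a uniform limit of polynomials on $\T\setminus I$. So there is a polynomial $\psi$ with $\psi(0)=0$ and $\|\beta\|\sup_{\T\setminus I}|\psi-1|<\eps$.
\item[(3)] Choose a $\C^p$-valued trigonometric polynomial $q$ with $\|\psi\|_\infty\|W_G(q-\chi_\sigma v)\|<\eps$.
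\end{itemize}
Put $k:=F_Gq-(0\oplus\chi_\sigma\beta)$. By \eqref{two}, $Xk=W_G(q-\chi_\sigma v)$. By Lemma \ref{limit}, we can fix $n$ such that $\psi_n(z):=\psi(z^n)$ satisfies $\psi_nq\in\cP_p$ and $\|P(\psi_nk)\|<\eps$.

Let $\tau:=\{z\in\sigma:\ z^n\in I\}$, so that $m(\tau)\le m(I)$. Define
$$
G_1:=G+\chi_\tau C,\qquad h_1:=h_0+\psi_nq,\qquad
\beta_1:=\chi_{\T\setminus\Omega}\beta+\chi_\tau\bigl((1-\psi_n)\beta-Ch_1\bigr).
$$
Then $\|G_1-G\|^2\le M^2m(I)<\eps^2$. Substitution gives
\begin{multline*}
(PF_{G_1}h_1+Y\beta_1)-(PF_Gh_0+Y\beta)\\
=P(\psi_nk)+Y\bigl(\chi_{\sigma\setminus\tau}(\psi_n-1)\beta\bigr)-Y(\chi_{\Omega\setminus\sigma}\beta),
\end{multline*}
and each of the three terms has norm less than $\eps$. By \eqref{two}, $s_{G_1}=0$ on $\tau$, while $s_{G_1}=s_G$ off $\tau$. The integral identity now follows from \eqref{off}.
\end{proof}

\subsection{A lifting criterion}

We call $A$ \emph{admissible} if the only vector $f\oplus g\in\cH_\Theta$ satisfying
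\begin{equation}\label{adm}
f\perp A\cP_p\qquad\text{and}\qquad|g|\le w_A\ \text{ a.e.}
\end{equation}
is zero. Taking $g=0$, we see that an admissible $A$ is left coprime with $\Theta$. If $m(\Sigma_p)=0$, then $w_A=0$ and the two properties coincide.

\begin{lem}\label{transfer}
For $G\in\cR^p$, let $\cZ_G:=\{f\oplus g\in\cH_\Theta\ominus\cL_G:\ |g|\le w_A\text{ a.e.}\}$. Then $\cZ_G=\{0\}$ if and only if $A$ is admissible.
\end{lem}

\begin{proof}
Admissibility says that $\cZ_0=\{0\}$. So it suffices to take a nonzero $x=f\oplus g\in\cZ_G$ and any $G'\in\cR^p$, and to find a nonzero element of $\cZ_{G'}$.

Put $B:=\Gamma_*A$. Define $\xi:=B(B^*B)^{-1}(G-G')^*g$ where $w_A>0$, and $\xi:=0$ elsewhere. Where $w_A>0$ we have $|\xi|\le|G-G'|\,|g|/w_A\le|G-G'|$, so $\xi\in L^2_{E'}$. On $\Sigma_p$, the operator $\Gamma_*$ is the projection onto $\ker\Theta^*$. Also $g=0$ where $w_A=0$. Hence
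$$
\Theta^*\xi=0,\qquad A^*\xi=(G-G')^*g\qquad\text{a.e.}
$$

Let $x':=(f+P_+\xi)\oplus g$. The first identity gives $x'\perp VH^2_E$, so $x'\in\cH_\Theta$. The second gives, for $h\in\cP_p$,
$$
\langle F_{G'}h,x'\rangle=\langle Ah,f\rangle+\langle(G-G')h,g\rangle+\langle G'h,g\rangle=\langle F_Gh,x\rangle=0 .
$$
Thus $x'\in\cZ_{G'}$. If $g\ne0$, then $x'\ne0$. If $g=0$, then $x'=x\ne0$.
\end{proof}

\begin{thm}[Lifting to a generating set]\label{lift}
The following are equivalent:
\begin{itemize}
\item[(a)] $\cL_G=\cH_\Theta$ for some $G\in\cR^p$;
\item[(b)] $\cL_G=\cH_\Theta$ for all $G$ in a dense $G_\delta$ subset of $\cR^p$;
\item[(c)] $r(\Theta)\le p$ and $A$ is admissible.
\end{itemize}
\end{thm}

\begin{proof}
(b)$\Rightarrow$(a): This is clear.

(a)$\Rightarrow$(c): We have $\cZ_G=\{0\}$, so $A$ is admissible by Lemma \ref{transfer}. For $e\in E'$, the function $\Gamma_*e=XP(e\oplus0)$ is an $L^2$-limit of functions $W_Gh$ with $h\in\cP_p$. Hence $\Gamma_*(z)e\in\ran W_G(z)$ almost everywhere. Letting $e$ run through a countable dense set gives $\rank\Gamma_*\le p$ almost everywhere.

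(c)$\Rightarrow$(b): Fix $G\in\cR^p$ and $\eps>0$. We first claim that
$$
\mathcal C:=\Bigl\{PF_Gh+Y\beta:\ h\in\cP_p,\ \beta\in\cR,\ \int|\beta|w_A\,dm<\eps^2\Bigr\}
$$
is dense in $\cH_\Theta$. This set is convex and balanced. If it is not dense, there is a nonzero $x=f\oplus g\in\cH_\Theta$ with $|\langle c,x\rangle|\le1$ for all $c\in\mathcal C$. By scaling, $x\perp\cL_G$ and
$$
|\langle\beta,g\rangle|\le\eps^{-2}\int|\beta|w_A\,dm\qquad(\beta\in\cR).
$$
Taking $\beta=\chi_\sigma g$ for arbitrary measurable $\sigma$, we get $|g|\le\eps^{-2}w_A$ almost everywhere. So $\eps^2x\in\cZ_G$, contrary to Lemma \ref{transfer}. This proves the claim.

Now let $y\in\cH_\Theta$. Choose $h_0$ and $\beta$ with $\|y-PF_Gh_0-Y\beta\|<\eps$ and $\int|\beta|w_A\,dm<\eps^2$. Apply Lemma \ref{localize}, and then apply Lemma \ref{absorb} to $G_1,h_1,\beta_1$. We obtain $G'$ and $h$ with
$$
\|G'-G\|<3\eps,\qquad\|y-PF_{G'}h\|<7\eps .
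$$
Since $G$ and $\eps$ were arbitrary, the set
$O(y,j):=\{G\in\cR^p:\ \operatorname{dist}(y,\cL_G)<1/j\}$
is dense for every $j\ge1$. It is open because $G\mapsto PF_Gh$ is continuous for each $h\in\cP_p$. Intersect these sets over all $j$ and over a countable dense set of vectors $y$. Baire's theorem gives (b).
\end{proof}

\section{The spectral multiplicity of contractions}

We can now answer Question \ref{q2}.

\begin{thm}[The spectral multiplicity of contractions]\label{main}
Let $\Theta$ be any contractive analytic function, and let $\nu:=\max\{1,d(\Theta),r(\Theta)\}$. Then
$$
\nu\le\mu_{T_\Theta}\le\nu+1 .
$$
If $\nu<\infty$, then $\mu_{T_\Theta}=\nu$ if and only if there is an admissible $A\in H^2_{\cB(\C^\nu,E')}$. This is always the case when $m(\Sigma_\nu)=0$.
\end{thm}

\begin{proof}
By Theorem \ref{lift}, $T_\Theta$ has a generating $p$-tuple if and only if $r(\Theta)\le p$ and some $A$ with $p$ columns is admissible. An admissible function is left coprime with $\Theta$. Hence $\mu_{T_\Theta}\ge\nu$, and the criterion for equality follows.

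Suppose $\nu\le p<\infty$ and $m(\Sigma_p)=0$. Adding zero columns if necessary, we find an $A$ with $p$ columns that is left coprime with $\Theta$. It is admissible, so $\mu_{T_\Theta}\le p$. For $p=\nu$ this is the last assertion. For $p=\nu+1$ the set $\Sigma_p$ is null because $p>r(\Theta)$, and we get the upper bound.
\end{proof}

\begin{cor}
We have $\mu_{T_\Theta}=\max\{1,d(\Theta),r(\Theta)\}$ in each of the following cases:
\begin{itemize}
\item[(a)] for almost every $z$, the operator $\Theta(z)$ is injective or has dense range;
\item[(b)] $d(\Theta)>r(\Theta)$.
\end{itemize}
In particular, if $\Theta$ is outer, then $\mu_{T_\Theta}=\max\{1,r(\Theta)\}$.
\end{cor}

\begin{proof}
In both cases, either $\nu=\infty$ or $\Sigma_\nu$ is null. An outer function has $d(\Theta)=0$, and its boundary values have dense range almost everywhere.
\end{proof}

The value $\nu+1$ does occur. For the scalar function $\Theta=0$ we have $T_\Theta\cong S\oplus S^*$, $\nu=1$ and $w_a=|a|$. No $a\in H^2$ is admissible: in \eqref{adm}, take $0\oplus\overline{za}$ if $a\ne0$, and $1\oplus0$ if $a=0$. This recovers the classical equality $\mu_{S\oplus S^*}=2$.

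The next example shows that the admissibility condition cannot be replaced by pointwise data.

\begin{ex}\label{example}
We construct $\Theta_1$ and $\Theta_2$ with the same inner factor, whose boundary values differ at almost every point by a unitary right factor, such that
$$
\mu_{T_{\Theta_1}}=1,\qquad\mu_{T_{\Theta_2}}=2 .
$$

Let $\phi$ map the unit disk conformally onto its upper half. Put $Q:=\phi(S)$ and $Q':=\phi(S^*)$ on $H^2$. Testing on reproducing kernels shows that $Q^{*n}\to0$ and $Q'^{\,n}\to0$ strongly. For $f\ne0$,
$$
\|Q'^{*n}f\|^2\to\int_{\{|\widetilde\phi|=1\}}|f|^2dm>0 .
$$
By \cite[Proposition VI.3.5]{SFBK}, the characteristic function $\Theta_Q$ is inner, while $\Theta_{Q'}$ is outer and has co-isometric boundary values. Let $0$ be the zero operator from $\ell^2$ into the codomain of $\Theta_Q$, and let $I$ be the identity on the codomain of $\Theta_{Q'}$. Put
$$
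\Theta_1:=[\Theta_Q,\,0]\oplus I,\qquad \Theta_2:=[\Theta_Q,\,0]\oplus\Theta_{Q'} .
$$
Both functions have inner factor $\Theta_Q\oplus I$. Their boundary values are partial isometries with equal ranges and infinite-dimensional kernels, so they differ by a unitary right factor. Moreover
$$
T_{\Theta_1}\cong T_{[\Theta_Q,0]}\cong Q\oplus S^*_{\ell^2},\qquad T_{\Theta_2}\cong Q\oplus S^*_{\ell^2}\oplus Q' .
$$

By Mergelyan's theorem, the polynomials in $\phi$ are dense in the disk algebra, so $Q$ is cyclic. Hence $r(\Theta_Q)\le1$, and some single column $a$ is left coprime with $\Theta_Q$. In particular $\nu=1$ for both $\Theta_1$ and $\Theta_2$.

The spectrum of $Q$ is the closed upper half-disk. So $\Theta_Q$ is unitary on the open lower semicircle \cite[Theorem VI.4.1]{SFBK}, and $w_a=0$ there. In the model for $[\Theta_Q,0]$, the second component $g$ of any vector lies in $L^2_{\ell^2}\ominus H^2_{\ell^2}$. If $|g|\le w_a$, then $g$ vanishes on an arc, and so $g=0$. Thus $a$ is admissible and $\mu_{T_{\Theta_1}}=1$.

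On the other hand, $Q\oplus Q'=\phi(S\oplus S^*)$ is a norm limit of polynomials in $S\oplus S^*$, so it is not cyclic. Hence $T_{\Theta_2}$ is not cyclic, and $\mu_{T_{\Theta_2}}=2$ by Theorem \ref{main}.
\end{ex}

\section{The Beurling degree}

We recall the definitions from \cite{CHL}. Let $\Delta$ be inner with values in $\cB(E',E)$. Let $\Phi$ be a strong $L^2$-function with values in $\cB(D,E)$; that is, $\Phi(\cdot)x\in L^2_E$ for each $x\in D$. An expression $\Phi=\Delta A^*+B$ is a \emph{canonical decomposition} if
\begin{itemize}
\item[(i)] $B$ is a strong $L^2$-function and $\widetilde A(\cdot)x\in H^2_{E'}$ for each $x\in D$;
\item[(ii)] $\widetilde\Delta$ and $\widetilde A$ are left coprime;
\item[(iii)] $\Delta^*B=0$;
\item[(iv)] $\nc\{\Phi_+\}\le\dim E'$.
\end{itemize}
Here $\{\Phi_+\}$ is the set of analytic parts of the columns of $\Phi$. For $F\subseteq H^2_E$, the space $E_F^*$ is the $S_E^*$-invariant subspace generated by $F$, and
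$$
\nc(F):=\sup_{|\zeta|<1}\dim\{g(\zeta):\ g\in H^2_E\ominus E_F^*\}.
$$
The \emph{Beurling degree} $\deg_B(\Delta)$ is the least dimension of a nonzero space $D$ for which such a decomposition exists.

\begin{thm}[The Beurling degree for arbitrary inner functions]\label{inner}
Let $\Delta$ be any inner function with values in $\cB(E',E)$, and let $T:=S_E^*|_{\cH(\Delta)}$. Then $\Delta_s$ is two-sided inner, and
$$
\mu_T=\deg_B(\Delta)=\mu_{T_s}=\max\{1,d(\widetilde\Delta)\}.
$$
\end{thm}

\begin{proof}
Take $\Theta:=\widetilde\Delta$. Then $\Gamma_*=0$ and $\Theta\Gamma=0$, so $X=0$. By \eqref{julia}, $V$ is unitary. Therefore
$$
\cH_\Theta=V\{u\in L^2_E\ominus H^2_E:\ \Theta u\in H^2_{E'}\}.
$$
Let $(Jf)(z):=\bar zf(\bar z)$. Since $\Theta Jf=J(\Delta^*f)$, the operator $VJ$ maps $\cH(\Delta)$ unitarily onto $\cH_\Theta$. Since $zJf=JS_E^*f+f(0)$, it carries $T$ to $T_\Theta$. Now $r(\Theta)=0$ and every $\Sigma_p$ is null, so Theorem \ref{main} gives
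\begin{equation}\label{mud}
\mu_T=\max\{1,d(\widetilde\Delta)\}.
\end{equation}

Almost every $\Theta(z)$ is onto, so the same is true of $\Theta^i(z)$. Hence $\Theta^i$ and $\Delta_s$ are two-sided inner. Since $d(\widetilde{\Delta_s})=d(\Theta^i)=d(\Theta)$, applying \eqref{mud} to $\Delta_s$ gives $\mu_{T_s}=\mu_T$.

Conditions (i) and (ii) show that $\deg_B(\Delta)\ge\max\{1,d(\widetilde\Delta)\}=\mu_T$.

The reverse inequality was noted in \cite[Remark 6.8]{CHL}; we include a proof. Suppose $p:=\mu_T<\infty$, and let the columns of $F=[f_1,\dots,f_p]$ generate $\cH(\Delta)$. Put
$$
\Phi:=zF,\qquad A:=\Phi^*\Delta,\qquad B:=\Phi-\Delta A^* .
$$
Then (iii) holds. The columns $J(\Delta^*f_j)$ of $\widetilde A$ are the first components of the generators $VJf_j$ of $\cH_\Theta$. So (i) holds, and (ii) follows from Theorem \ref{lift}. Finally $E^*_{\{\Phi_+\}}\supseteq\cH(\Delta)$. Its orthogonal complement therefore lies in $\Delta H^2_{E'}$, which gives (iv). Thus $\deg_B(\Delta)\le p$.
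\end{proof}

The following corollary is immediate. It gives a complete answer to \cite[Question 1.6]{CHL}.

\begin{cor}
The operator $S_E^*|_{\cH(\Delta)}$ is multiplicity-free if and only if $\widetilde\Delta$ is left coprime with a single function in $H^2_{E'}$. In particular, it is multiplicity-free whenever $\widetilde\Delta$ is outer.
\end{cor}

\section{The spectral multiplicity in terms of minors}

In this section $1\le N:=\dim E'<\infty$, while $E$ may be infinite-dimensional. Fix orthonormal bases, so that $\Theta$ is a matrix with $N$ rows. The rank of $\Theta(z)$ is constant almost everywhere; write it as $N-\kappa$.

A family in $H^\infty$ is \emph{coprime} if it has no nonconstant common inner divisor. Let $\pi(\Theta)$ be the least $k\in\{0,\dots,N\}$ for which the minors of order $N-k$ are coprime, the minor of order $0$ being $1$. By Laplace expansion, the minors of each smaller order are then coprime as well.

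The next lemma uses the generic-combination idea behind the diagonalization theorems in \cite{No,SN}.

\begin{lem}\label{fitting}
We have $\pi(\Theta)\le d(\Theta)\le\max\{\pi(\Theta),\kappa+1\}$.
\end{lem}

\begin{proof}
Constant columns show that $d(\Theta)\le N$.

For the first inequality, suppose that $A$ has $p<N$ columns and is left coprime with $\Theta$. Let $\theta$ be an inner divisor of all minors of $\Theta$ of order $N-p$. Each minor of $[\Theta,A]$ of order $N$ uses at least $N-p$ columns of $\Theta$, so it lies in $\theta H^{2/N}$. Each column of $I_N$ is an $H^2$-limit of finite combinations of columns of $[\Theta,A]$ with polynomial coefficients. Taking determinants and using H\"older's inequality, we find that $1$ lies in the closed subspace $\theta H^{2/N}$ of $H^{2/N}$. Hence $\theta$ is constant, and $\pi(\Theta)\le p$.

For the second inequality we prove the following claim. \emph{Let $\Psi$ be an $H^\infty$-function with $N$ rows, and let $1\le k<N$. Suppose that its minors of order $k$ are coprime and that its rank is at least $k+1$. Then there is $a\in\C^N$ such that $[\Psi,a]$ has coprime minors of order $k+1$ and has rank at least $\min\{N,k+2\}$.}

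Let $\varphi$ be the inner part of a nonzero minor of $\Psi$ of order $k+1$. For $t\in\C$, put $a(t):=(1,t,\dots,t^{N-1})^{\rm T}$. Let $\theta_t$ be the greatest common inner divisor of the minors of $[\Psi,a(t)]$ of order $k+1$. Then $\theta_t$ divides $\varphi$.

Any $N$ distinct vectors $a(t)$ span $\C^N$. So a common inner divisor of the corresponding $\theta_t$ divides the minors of $[\Psi,a]$ of order $k+1$ for every $a\in\C^N$. Taking for $a$ the basis vectors, we see that it divides all minors of $\Psi$ of order $k$. It is therefore constant.

Comparing zeros and singular measures, we conclude that every finite product of $\theta_t$ with distinct indices divides $\varphi^{N-1}$. Evaluating at a point of the disk where $\varphi\ne0$ shows that only countably many $\theta_t$ are nonconstant. Also, if $\Psi$ has rank less than $N$, then adjoining $a(t)$ raises the rank for all but finitely many $t$. This proves the claim.

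Let $p:=\max\{\pi(\Theta),\kappa+1\}$. We may assume that $p<N$. Apply the claim $p$ times, starting with $\Psi=\Theta$ and $k=N-p$. We obtain a constant $A$ with $p$ columns such that the minors $\delta$ of $[\Theta,A]$ of order $N$ are coprime. By Cramer's rule, $\Theta H^2_E+AH^2_{\C^p}$ contains each space $\delta H^2_{\C^N}$. It is therefore dense, by Beurling's theorem, and $d(\Theta)\le p$.
\end{proof}

\begin{cor}\label{problems}
Let $\Delta$ be inner with values in $\cB(\C^N,E)$, and let $T:=S_E^*|_{\cH(\Delta)}$. Then $\mu_T=\deg_B(\Delta)$ is the least $k\ge1$ for which the minors of $\Delta$ of order $N-k$ are coprime. In particular, $\mu_T\le N$.
\end{cor}

\begin{proof}
For $\Theta=\widetilde\Delta$ we have $\kappa=0$. Lemma \ref{fitting} gives $\max\{1,d(\Theta)\}=\max\{1,\pi(\Theta)\}$. The minors of $\Theta$ are the functions $\widetilde\delta$, where $\delta$ runs over the minors of $\Delta$. Now apply Theorem \ref{inner}.
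\end{proof}

\begin{thm}[One finite defect index]\label{minors}
If $\dim E'<\infty$ and $\Theta$ is not inner, then
$$
\mu_{T_\Theta}=\max\{\pi(\Theta),\ r(\Theta),\ \kappa+1\}.
$$
\end{thm}

\begin{proof}
Let $p$ be the right-hand side. Then $p\ge\nu$ by Lemma \ref{fitting}. The set $\Sigma_p$ is null, because $\dim\ker\Theta(z)^*=\kappa<p$ almost everywhere. As in the proof of Theorem \ref{main}, this gives $\mu_{T_\Theta}\le p$. Also $\mu_{T_\Theta}\ge\max\{\pi(\Theta),r(\Theta)\}$ by Theorem \ref{main} and Lemma \ref{fitting}. It remains to prove that $\mu_{T_\Theta}>\kappa$, and we may assume that $\kappa\ge1$.

Linear algebra over the quotient field of $H^\infty$ gives a $\kappa\times N$ matrix $\Psi$ over $H^\infty$, of rank $\kappa$, with $\Psi\Theta=0$. The map $Z(f\oplus g):=\Psi f$ is bounded on $\cK$ and satisfies $ZP=Z$.

Suppose that $\cL_G=\cH_\Theta$, where $F_G$ has $\kappa$ columns. Then $\Psi H^2_{\C^N}\subseteq\cl\Psi A\cP_\kappa$, so $\det(\Psi A)\not\equiv0$. Hence $\log^+|F_G(\Psi A)^{-1}|$ is integrable. There is thus an outer $\varphi\in H^\infty$ such that $\varphi F_G(\Psi A)^{-1}$ is bounded on $\T$.

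Let $\beta\in\cR$, and choose $h_n\in\cP_\kappa$ with $PF_Gh_n\to Y\beta$. Applying $Z$ gives $\Psi Ah_n\to0$, and hence $\varphi F_Gh_n\to0$. Therefore
$$
Y(\varphi\beta)=\lim_nP(\varphi F_Gh_n)=0 .
$$
Since $\varphi\cR$ is dense in $\cR$, we get $Y=0$. But \eqref{norm} gives
$$
\|Y(\bar z^n\beta)\|^2\to\|\Theta\beta\|^2+\|\Gamma\beta\|^2=\|\beta\|^2\qquad(\beta\in\cR).
$$
So $\cR=\{0\}$, which means that $\Theta$ is inner. This is a contradiction.
\end{proof}

\section{Some unsolved problems}

When $m(\Sigma_\nu)>0$, the criterion in Theorem \ref{main} still involves the choice of $A$. Theorem \ref{minors} removes this choice when $\dim E'<\infty$. We do not know how to remove it in general.

\begin{prob}
Suppose $\dim E'=\infty$ and $m(\Sigma_\nu)>0$. Characterize the existence of an admissible function with $\nu$ columns in terms of $\Theta$ alone.
\end{prob}

The $C_{\cdot0}$ part and the unitary asymptote also make sense for power bounded operators. Our proof, however, depends on the functional model.

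\begin{prob}
Does the estimate $\nu\le\mu_T\le\nu+1$ hold for every power bounded operator $T$ on a separable Hilbert space?
\end{prob}

\end{document}
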